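\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newcommand{\dchi}{\vec{\chi}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\case}[2]{\smallskip\noindent{\bf Case #1:} {\it #2}}

\begin{document}
\title{\bf Critical tournaments and dense critical digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-critical if $k$ acyclic sets are needed to partition its vertex set, while fewer suffice for every proper subdigraph. Hoshino and Kawarabayashi conjectured that a large $k$-critical oriented graph has at most $c_kn^2$ arcs, where $n$ is its order and $c_k<1/2$ is an explicit constant. Aboulker asked whether, at least, there are only finitely many $k$-critical tournaments for each $k$; this is known for $k\leq 3$. We use the directed Haj\'os join to disprove the conjecture for every $k\geq 3$, by constructing $k$-critical oriented graphs with $\binom n2-O(n^{3/2})$ arcs. We then give a negative answer to the question: there is an absolute constant $k_0$ such that, for every $k\geq k_0$, there are $k$-critical tournaments of all sufficiently large orders.
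\end{abstract}

\section{Introduction}

A graph is called $k$-critical if it has chromatic number $k$ and all its proper subgraphs can be colored with fewer colors. Such a graph has no superfluous edge, but it need not be sparse. Dirac~\cite{Di52}, for $k\geq 6$, and Toft~\cite{To70}, for $k\geq 4$, found $k$-critical graphs with quadratically many edges. Still, a large $k$-critical graph contains no $K_k$, so by Tur\'an's theorem a positive proportion of its pairs of vertices are non-adjacent.

The \textbf{chromatic number} $\dchi(D)$ of a digraph $D$, introduced by Neumann-Lara~\cite{NL82} and also known as the dichromatic number, is the least number of colors with which $V(D)$ can be colored without a monochromatic directed cycle. We call $D$ \textbf{$k$-critical} if $\dchi(D)=k$ and deleting any vertex or arc lowers this number. Hoshino and Kawarabayashi~\cite{HK15} constructed dense $k$-critical oriented graphs and conjectured that their examples are optimal. In the form recorded in~\cite{HHP24}, the conjecture says that for $k\geq 3$ a $k$-critical oriented graph of order $n$ has at most $\bigl(\frac12-\frac1{2^k-1}\bigr)n^2$ arcs. (Some small tournaments exceed this bound, so the conjecture has to be read for large $n$.) Aboulker noticed that it would leave room for only finitely many $k$-critical tournaments, and asked whether this weaker statement is true, see~\cite{HHP24}. Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP24} confirmed it for $k=3$.

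In this paper we settle both problems in the negative. For every $k\geq 3$, the maximum number of arcs of a $k$-critical oriented graph of order $n$ is $(\frac12-o(1))n^2$ (Theorem~\ref{thm:dense}). Once $k$ exceeds an absolute constant, this maximum is exactly $\binom n2$ for all large $n$ (Theorem~\ref{thm:main}). The first proof uses the directed Haj\'os join as studied by Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BBSS}, who build digraphs of prescribed chromatic number from simple pieces by joins and identifications. In both proofs we first construct a critical object in a larger class, and then remove the unwanted features one at a time by an operation that preserves criticality. In Section~\ref{sec:dense} these features are digons, and the operation is the directed Haj\'os join. That join creates non-adjacent pairs, so for tournaments we develop a replacement in Section~\ref{sec:lists}, which removes lists of admissible vertices. It is applied in Section~\ref{sec:main}.

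\section{Basic Terminology}

All digraphs are finite and have neither loops nor parallel arcs. We write $V(D)$, $A(D)$ and $|D|$ for the vertex set, the arc set and the order of $D$. An arc from $u$ to $v$ is written $uv$ or $u\to v$. Two arcs $uv$ and $vu$ form a \textbf{digon}. An \textbf{oriented graph} is a digraph without digons, and a \textbf{tournament} is an oriented graph in which any two vertices are adjacent. For disjoint vertex sets $X$ and $Y$, we write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. A vertex set is \textbf{acyclic} if it spans no directed cycle, and $\alpha(U)$ is the largest size of an acyclic subset of $U$. The indicator functions of a set $X$ and of a vertex $v$ are denoted by $\one_X$ and $\one_v$.

A \textbf{system} with $q$ \textbf{colors} is a triple $(T,w,\cU)$, where $T$ is a tournament, $w$ assigns a non-negative integer \textbf{weight} to each vertex, and $\cU=(U_1,\ldots,U_q)$ is a sequence of non-empty subsets of $V(T)$. We call $U_c$ the \textbf{list} of color $c$; it consists of the vertices that may receive this color. The color $c$ is \textbf{free} if $U_c=V(T)$, and \textbf{restricted} otherwise. We put
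\[
|w|=\sum_{v\in V(T)}w(v)\qquad\text{and}\qquad \capa(\cU)=\sum_{c=1}^q\alpha(U_c).
\]

A \textbf{cover} of the system, or briefly of $w$, is a sequence $(K_1,\ldots,K_q)$ of acyclic, possibly empty, sets $K_c\subseteq U_c$ with $\sum_c\one_{K_c}\geq w$. Its \textbf{size} is $\sum_c|K_c|$. Clearly, there is no cover if $\capa(\cU)<|w|$. For an arc $a$, an \textbf{$a$-cover} is defined in the same way, except that one of the sets, the \textbf{exceptional} one, only has to be acyclic in $T-a$. The system is \textbf{critical} if $|T|\geq 2$, all weights are positive, there is no cover, and there is an $a$-cover for every $a\in A(T)$. In particular, no weight of a critical system exceeds $q$. By choosing an arc $a$ at $v$ and deleting $v$ from the exceptional set of an $a$-cover, we get the following.

\begin{observation}\label{obs:vertex}
If $(T,w,\cU)$ is critical, then $w-\one_v$ has a cover for every $v\in V(T)$.
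\end{observation}

\section{Construction of dense critical digraphs}\label{sec:dense}

Take disjoint digraphs $D_1$ and $D_2$ with arcs $u_1v_1\in A(D_1)$ and $v_2u_2\in A(D_2)$. Their \textbf{Haj\'os join} arises by removing these two arcs, merging $v_1$ with $v_2$, and inserting the arc $u_1u_2$. It has $|D_1|+|D_2|-1$ vertices and $|A(D_1)|+|A(D_2)|-1$ arcs. The next result is \cite[Theorem~2(c)]{BBSS}; it was first stated in~\cite{HK15}.

\begin{theorem}[Haj\'os Construction]\label{thm:hajos}
For $k\geq 3$, every Haj\'os join of two $k$-critical digraphs is $k$-critical.
\end{theorem}

Our second operation is substitution. Given a tournament $T$ and disjoint digraphs $D_v$ for $v\in V(T)$, let $T[D_v]$ be the union of the $D_v$ together with all arcs from $D_u$ to $D_v$ for every $uv\in A(T)$. Neumann-Lara~\cite{NL00} expressed the chromatic number of such a digraph as a weighted covering number. We need a version for critical digraphs.

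\begin{theorem}[Substitution]\label{thm:subst}
Let $(T,w,\cU)$ be a critical system with $q$ colors, all of them free. If $D_v$ is $w(v)$-critical for each $v\in V(T)$, then $D=T[D_v]$ is $(q+1)$-critical.
\end{theorem}

\begin{proof}
Suppose that $D$ has a $q$-coloring, and let $K_c$ consist of those $v$ for which color $c$ occurs in $D_v$. Then $K_c$ is acyclic and each $v$ lies in at least $w(v)$ of these sets. This is a cover, which is impossible. As $D$ has no isolated vertex, and deleting an arc lowers $\dchi$ by at most one, it remains to find a $q$-coloring of $D-xy$ for every arc $xy$. We use the fact that substituting acyclic digraphs into an acyclic digraph creates no directed cycle.

If $xy\in A(D_u)$, take a cover $(K_1,\ldots,K_q)$ of $w-\one_u$. Color $D_u-xy$ with the colors $c$ satisfying $u\in K_c$, and every other $D_v$ with the colors $c$ satisfying $v\in K_c$.

If $x\in V(D_u)$ and $y\in V(D_v)$ with $u\neq v$, take a $uv$-cover. Its exceptional set, say $K_1$, contains $u$ and $v$, since there is no cover. Give color $1$ to $x$ and $y$, and color $D_u-x$ and $D_v-y$ with the other colors whose sets contain $u$ and $v$, respectively. Color the remaining digraphs as before. In $D-xy$, the class of color $1$ is obtained by substitution into the acyclic digraph $T[K_1]-uv$, so this is a $q$-coloring.
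\end{proof}

If $T$ is a directed triangle, we write $\Delta(D_1,D_2,D_3)$ for the substitution. This is a standard construction; for $3$-critical digraphs it appears, for example, in~\cite{HHP24}.

\begin{corollary}\label{cor:triangle}
\begin{itemize}
\item[\upshape (a)] If $D_i$ is $k_i$-critical with $1\leq k_i\leq q$ and $k_1+k_2+k_3=2q+1$, then $\Delta(D_1,D_2,D_3)$ is $(q+1)$-critical.
\item[\upshape (b)] For $k\geq 1$ there is a $k$-critical tournament $H_k$ of order $2^k-1$, and for $k\geq 4$ there is a $k$-critical tournament $H_k'$ of order $2^k-3$.
\item[\upshape (c)] There is a $3$-critical oriented graph of every order $n\geq 7$.
\end{itemize}
\end{corollary}

\begin{proof}
Give the vertices of a directed triangle the weights $k_1,k_2,k_3$ and take $q$ free colors. There is no cover, as acyclic sets have at most two vertices. The whole triangle, together with $q-k_i$ copies of the pair omitting the $i$th vertex for $i=1,2,3$, is an $a$-cover for each arc $a$. So Theorem~\ref{thm:subst} gives (a). For (b), let $H_1$ be a single vertex, $H_{k+1}=\Delta(H_1,H_k,H_k)$, $H_4'=\Delta(H_2,H_2,H_3)$ and $H_{k+1}'=\Delta(H_1,H_k,H_k')$. For (c), take $\Delta(H_1,H_2,C)$, where $C$ is a directed cycle of length $n-4$.
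\end{proof}

We can now disprove the conjecture of Hoshino and Kawarabayashi. As in Toft's graphs~\cite{To70}, the arcs between two sets will be critical because each set must contain a vertex of a certain color and may contain only one. We use many such sets and force only two of them, but any two, to behave in this way.

\begin{theorem}\label{thm:dense}
For every $k\geq 3$ and all sufficiently large $n$, there is a $k$-critical oriented graph of order $n$ with at least $\binom n2-26n^{3/2}$ arcs.
\end{theorem}

\begin{proof}
Passing from a $k$-critical oriented graph $D$ to $\Delta(H_1,H_k,D)$ raises the chromatic number by one, preserves criticality, adds $2^k$ vertices, and creates no new non-adjacent pair. So we may assume that $k=3$. Let $n\geq 196$ and $t=\lfloor\sqrt n\rfloor-11\geq 3$. We define a digraph $D$ that consists of two parts.

The first part contains disjoint directed paths $S_1,\ldots,S_t$, each with $t$ vertices, such that $S_i\Rightarrow S_j$ for $i<j$. For each $i$, a new vertex $c_i$ closes $S_i$ to a directed cycle. For each $i<t$, there is a vertex $p_i$ with $p_i\Rightarrow S_i$ and $S_j\Rightarrow p_i$ for all $j>i$.

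The second part has the vertices $z,x_1,\ldots,x_{t-1},y_2,\ldots,y_t$ and is the union of the directed cycles
\[
Z_l=z\,x_1\cdots x_{l-1}\,y_{l+1}\cdots y_t\,z\qquad(1\leq l\leq t).
\]
It contains no other directed cycle. The two parts are connected by $3(t-1)$ digons, which join $z$ to each $p_i$, and $c_i$ to $x_i$ and to $y_i$ whenever these vertices exist.

Suppose that $D$ has a $2$-coloring, and let $z$ have color $2$. Then every $p_i$ has color $1$. If there is an $l$ such that all $c_i$ with $i\neq l$ have color $1$, then $Z_l$ is monochromatic. Hence, there are $i<j$ such that $c_i$ and $c_j$ have color $2$. Consequently, some $u\in V(S_i)$ and some $v\in V(S_j)$ have color $1$, and the cycle $uvp_iu$ is monochromatic, a contradiction.

Now let $i<j$, and let $u\in V(S_i)$ and $v\in V(S_j)$ be arbitrary. Give color $1$ to $u$, $v$, all $p_l$, all $c_l$ with $l\notin\{i,j\}$, and all $x_l,y_l$ with $l\in\{i,j\}$. Give color $2$ to the other vertices. No digon and no $Z_l$ is monochromatic, so a monochromatic cycle lies in the first part. There, the only directed cycles avoiding all $p_l$ are the cycles formed by $S_l$ and $c_l$, and each of these has both colors. A monochromatic cycle through $p_l$ needs an in-neighbor and an out-neighbor of $p_l$ of color $1$. Thus $l=i$, and the cycle contains the path $vp_iu$. As it avoids all other $p_l$, it continues with the arc $uv$. Therefore, $D-uv$ is $2$-colorable.

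It follows that $D$ has a $3$-critical subdigraph, and that this subdigraph contains all $\binom t2t^2$ arcs between the paths. We remove its digons one after another, each time taking a Haj\'os join with $H_3$ that deletes an arc of the digon. By Theorem~\ref{thm:hajos}, we end up with a $3$-critical oriented graph of order at most
\[
t^2+4t-2+18(t-1)\leq (t+11)^2-6\leq n-6.
\]
One more Haj\'os join, with a digraph from Corollary~\ref{cor:triangle}(c), brings the order to $n$. No join decreases the number of arcs, so the result has at least $\binom t2t^2\geq\frac12(\sqrt n-13)^4\geq \frac12n^2-26n^{3/2}$ arcs.
\end{proof}

\section{The list construction}\label{sec:lists}

For graphs, lists are easily simulated by attaching a complete graph. For tournaments there is an obstacle: each new vertex is adjacent to all other vertices, and all these arcs must be critical. The next theorem shows that five new vertices and two new colors per list are enough, however large the tournament is.

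\begin{theorem}[List Construction]\label{thm:lists}
Let $(T,w,\cU)$ be a critical system with $q$ colors. Then there is a critical system $(T^*,w^*,\cU^*)$ with $3q+1$ colors, all of them free, such that $T\subseteq T^*$, $|T^*|=|T|+5q+2$, and $w^*$ extends $w$.
\end{theorem}

\begin{proof}
Call a critical system $(T,w,\cU)$ \textbf{prepared} if each restricted color $c$ has the following two properties.
\begin{itemize}
\item[(P1)] If the list $U_c$ is replaced by $V(T)\sm U_c$, there is still no cover.
\item[(P2)] There is a free color, and if it is replaced by two colors with lists $U_c$ and $V(T)\sm U_c$, then there is a cover.
\end{itemize}
In the two claims below, an \textbf{extension} of a system keeps its vertices, arcs and weights, and $V=V(T)$. The theorem follows by applying Claim~\ref{cl:wrap} once and Claim~\ref{cl:step} $q$ times.

\begin{claim}\label{cl:wrap}
Every critical system $(T,w,\cU)$ with $q$ colors has a prepared extension with two new vertices, one free color and $q$ restricted colors.
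\end{claim}

\begin{proof}
Add a vertex $s$ of weight $q+1$ and a vertex $r$ of weight $1$, with $s\Rightarrow V\Rightarrow r$ and $r\to s$. Add $s$ to all lists, and add a free color. In a cover, $s$ lies in every set. So the set of the free color contains $s$ and $r$, and hence avoids $V$. The other sets would then yield a cover of $(T,w,\cU)$. Thus, there is no cover.

For $a\in A(T)$, take an $a$-cover of $w$, add $s$ to each set, and append $\{s,r\}$. For the arcs $sv$, $vr$ and $rs$ with $v\in V$, take a cover of $w-\one_v$ (Observation~\ref{obs:vertex}), add $s$ to each set, and append the exceptional set $\{s,v,r\}$. So the extension is critical. Property (P1) holds because $s$ has to lie in every set. For (P2), choose $v\in U_c$ and append the two sets $\{s,v\}$ and $\{r\}$ instead of $\{s,v,r\}$.
\end{proof}

\begin{claim}\label{cl:step}
Every prepared system $(T,w,\cU)$ with a restricted color has a prepared extension with five new vertices, two more colors, and one restricted color fewer.
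\end{claim}

\begin{proof}
Let $q$ be the number of colors, let color $1$ be restricted, and put $X=U_1$ and $Y=V\sm X$. Add the set $Z=\{s,r\}\cup M$ of new vertices, where $M=\{m_1,m_2,m_3\}$, and the arcs
\begin{gather*}
s\to r,\qquad r\Rightarrow M\Rightarrow s,\qquad m_1\to m_2\to m_3\to m_1,\qquad s\Rightarrow V\Rightarrow r,\\
m_3\Rightarrow X\Rightarrow\{m_1,m_2\}\Rightarrow Y\Rightarrow m_3.
\end{gather*}
Give weight $q$ to $s$, weight $q+1$ to $r$, and weight $2$ to each vertex of $M$. In the extension, the free colors are the old free colors, color $1$, and two new colors $q+1$ and $q+2$. Every other color $c$ gets the list $U_c\cup\{s,r\}$.

Consider $q+2$ acyclic sets, not necessarily respecting the lists, that contain each vertex at least as often as its weight demands. Assign the value $2$ to $s$ and $r$, and the value $1$ to each vertex of $M$. An acyclic set has at most two vertices in $M$, and none if it contains both $s$ and $r$. So its value is at most $4$. The weights demand a total value of $2q+2(q+1)+6=4(q+2)$. Hence every set has value $4$, and each vertex of $M$ lies in exactly two sets. It follows that
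\begin{itemize}
\item[$(*)$] $q-1$ of the sets meet $Z$ in $\{s,r\}$, and the other three meet $M$ in its three different pairs and contain one of $s$ and $r$ each.
\end{itemize}

Suppose that the sets form a cover. The three sets meeting $M$ belong to free colors. By permuting the free colors, we may assume that they belong to the colors $1$, $q+1$ and $q+2$, and that the set of color $1$ contains $m_1$ and $m_2$. Let $v\in V$ and $m\in M$ lie in a common acyclic set. If this set contains $r$, then $v\to m$, and if it contains $s$, then $m\to v$. Every $v\in V$ has an in-neighbor and an out-neighbor in $\{m_1,m_3\}$, and also in $\{m_2,m_3\}$. So the sets of the colors $q+1$ and $q+2$ avoid $V$, and the set of color $1$ meets $V$ in a subset of $X$ or in a subset of $Y$. Restricting the first $q$ sets to $V$, we contradict either the criticality of $(T,w,\cU)$ or (P1). Thus, the extension has no cover.

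For $\{i,j\}=\{1,2\}$, put $R_i=\{r,m_3,m_i\}$ and $S_j=\{s,m_3,m_j\}$. A \textbf{lift} of a sequence $(K_1,\ldots,K_q)$ with $K_c\subseteq U_c$ is one of the two sequences
\[
\bigl(K_1\cup\{r,m_1,m_2\},\ K_2\cup\{s,r\},\ \ldots,\ K_q\cup\{s,r\},\ R_i,\ S_j\bigr).
\]
A lift respects the new lists and meets the demands of $Z$ exactly, and none of its sets spans a directed cycle through a vertex of $Z$. We now construct an $a$-cover for each arc $a$, choosing $i$ and $j$ as required.

\case{1}{$a\in A(T)$.} Lift an $a$-cover of $w$.

\case{2}{$a$ joins a vertex $v\in V$ to $Z$.} Lift a cover of $w-\one_v$. It suffices to add $v$ to $R_i$ or $S_j$ so that the resulting set is acyclic once $a$ is deleted. The vertex $v$ has exactly one in-neighbor in $R_i$, namely $m_3$ if $v\in X$ and $m_i$ if $v\in Y$. It has exactly one out-neighbor in $S_j$, namely $m_j$ if $v\in X$ and $m_3$ if $v\in Y$. This settles all arcs between $v$ and $M$. For the arcs $vr$ and $sv$, let $(m,m')=(m_3,m_1)$ if $v\in X$, and $(m,m')=(m_2,m_3)$ if $v\in Y$. Then $vr$ is the only backward arc in the ordering $r,m,v,m'$, and $sv$ is the only backward arc in the ordering $m,v,m',s$.

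\case{3}{$a$ has both ends in $M$, or $a=sr$.} Choose $v\in X$ and lift a cover of $w-\one_v$. If $a$ has both ends in $M$, replace $R_1$ and $S_2$ by the exceptional set $M\cup\{r\}$ and the acyclic set $\{m_3,s,v\}$. If $a=sr$, replace $R_2$ and $S_1$ by the exceptional set $\{r,m_2,m_3,s\}$ and the acyclic set $\{m_3,v,m_1\}$.

\case{4}{$a=rm$ or $a=ms$ for some $m\in M$.} We use (P2) for color $1$, assuming that color $2$ is free. It provides acyclic sets $K_c\subseteq U_c$ for $c\neq 2$ and acyclic sets $X'\subseteq X$ and $Y'\subseteq Y$ that together cover $w$. Lift $(K_1,\varnothing,K_3,\ldots,K_q)$. Name $X'$ and $Y'$ as $W$ and $W'$ in such a way that $m\Rightarrow W$ if $a=rm$, and $W\Rightarrow m$ if $a=ms$. Enlarge the second set of the lift to $W\cup\{s,r,m\}$. This is the exceptional set: $a$ is the only backward arc in the ordering $m,s,W,r$ or $s,W,r,m$, respectively. We may now delete $m$ from $R_i$ or $S_j$, and we add $W'$ in its place as follows:
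\[
\begin{array}{c|cc}
 & m=m_3 & m\in\{m_1,m_2\}\\ \hline
W'=X' & X'\cup\{r,m_i\} & X'\cup\{s,m_3\},\ \text{where } m=m_j\\
W'=Y' & Y'\cup\{s,m_j\} & Y'\cup\{r,m_3\},\ \text{where } m=m_i.
\end{array}
\]
In each of these sets, all arcs between $W'$ and the two other vertices have the same direction. So the set is acyclic, and we have an $a$-cover.

\smallskip
Hence, the extension is critical. Let $c$ be one of its restricted colors. By $(*)$, every set of a cover meets $\{s,r\}$, which gives (P1). For (P2), choose $v\in U_c$, lift a cover of $w-\one_v$, and replace $R_i$ by the two sets $\{r,v\}$ and $\{m_3,m_i\}$.
\end{proof}
This completes the proof of Theorem~\ref{thm:lists}.
\end{proof}

\section{An existence theorem for critical tournaments}\label{sec:main}
\setcounter{claim}{0}

Neumann-Lara and Urrutia~\cite{NU84} constructed infinite families of tournaments with fixed chromatic number in which every \emph{vertex} is critical. Requiring every arc to be critical is far more restrictive. There is only one $2$-critical tournament, and Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP24} proved that there are exactly two $3$-critical ones. For large $k$ the picture changes.

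\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for every $k\geq k_0$ and every sufficiently large $n$, there is a $k$-critical tournament of order $n$.
\end{theorem}

In view of Theorems~\ref{thm:subst} and~\ref{thm:lists}, we need large critical systems with a bounded number of colors. We obtain them by superposing boundedly many systems on the same tournament, each of which is responsible for one family of arcs. This resembles the Ore join of~\cite{BBSS}, in which two digraphs are glued along many common vertices. Claim~\ref{cl:hole} uses the familiar reason why certain circulant tournaments are vertex-critical: a few arcs of a circle cover all of its points but one, and they can be rotated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \textbf{pattern} is one of the ten sets of integers
\[
\varnothing,\qquad \ZZ,\qquad [d,\infty),\qquad (-\infty,-d]\qquad\text{with } d\in\{-1,0,1,2\}.
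\]
The family of patterns is closed under negation and under complementation. Our tournament $T$ will consist of $m$ disjoint \textbf{strands} $L_1,\ldots,L_m$, each having $N\geq 4$ vertices. The vertices of a strand $B$ are $B(1),\ldots,B(N)$, and $B[i,j]=\{B(l)\mid i\leq l\leq j\}$. Each strand is either \textbf{rising}, with $B(i)\to B(j)$ for all $i<j$, or \textbf{falling}, with all these arcs reversed. Each ordered pair of distinct strands $B,C$ has a pattern $\Sigma(B,C)$, subject to $\Sigma(C,B)=\ZZ\sm(-\Sigma(B,C))$, and
\[
B(i)\to C(j)\quad\text{if and only if}\quad j-i\in\Sigma(B,C).
\]
We let $L_t$ be rising for odd $t$ and falling for even $t$, and we prescribe
\begin{equation}\label{eq:cycle}
\Sigma(L_t,L_{t+1})=[1,\infty)\quad(1\leq t<m),\qquad \Sigma(L_m,L_1)=[2,\infty).
\end{equation}
The other patterns come from a standard random argument that goes back to Erd\H{o}s~\cite{Er63}.

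\begin{claim}\label{cl:ext}
For some odd $m$, the remaining patterns can be chosen so that the following holds. Given distinct strands $B_1,\ldots,B_p$ with $p\leq 24$ and patterns $\Sigma_1,\ldots,\Sigma_p$, there is a further strand $C$, rising or falling as we wish, with $\Sigma(C,B_i)=\Sigma_i$ for all $i$.
\end{claim}

\begin{proof}
Choose the patterns of the remaining pairs of strands independently and uniformly. It suffices to consider $p=24$, so there are at most $2(10m)^{24}$ requirements. For each of them, at least $(m-1)/2-72$ strands of the desired kind are neither equal nor cyclically adjacent to any $B_i$. These strands meet the requirement independently, each with probability $10^{-24}$. The probability that some requirement fails is thus at most $2(10m)^{24}(1-10^{-24})^{(m-1)/2-72}$, which is less than $1$ for large $m$.
\end{proof}

Fix such an $m$ and such patterns. Neither they nor any of the strands chosen below depend on $N$. Reversing the numbering of the vertices in all strands negates the patterns and interchanges rising and falling strands. It therefore preserves the property in Claim~\ref{cl:ext}.

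An \textbf{ordered list} is a sequence $(B_1,\ldots,B_p)$, where $2\leq p\leq 5$, of subsets of $p$ distinct strands. A set $K\subseteq B_1\cup\dots\cup B_p$ is \textbf{ascending} if there is no arc from $K\cap B_j$ to $K\cap B_i$ with $i<j$. The largest size of an ascending set is the \textbf{rank} of the ordered list. Ordered lists can be turned into ordinary ones.

\begin{claim}\label{cl:order}
Let $(B_1,\ldots,B_p)$ be an ordered list of rank $\beta$ and let $B=B_1\cup\dots\cup B_p$. Then there is a union $S$ of strands, disjoint from $B$, such that $\alpha(S\cup B)=|S|+\beta$. Moreover, if $K\subseteq B$ is ascending in $T$, or in $T-a$ for an arc $a$, then $S\cup K$ is acyclic in $T$, or in $T-a$, respectively.
\end{claim}

\begin{proof}
By repeated use of Claim~\ref{cl:ext} with the patterns $\varnothing$ and $\ZZ$, choose sets $S_1,\ldots,S_{p-1}$, each consisting of $p$ new strands, with the following properties: every $S_i$ is acyclic, and all arcs between $S_i$ and another term of the sequence
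\[
B_1,S_1,B_2,\ldots,S_{p-1},B_p
\]
go from left to right. This involves at most $25$ strands in total. Let $S$ be the union of the $S_i$. The last assertion is then clear, and it gives $\alpha(S\cup B)\geq|S|+\beta$. Conversely, let $K\subseteq S\cup B$ be acyclic. If $K$ avoids some $S_i$, then $|K|\leq|S|$, because $|S_i|=pN\geq|B|$. Otherwise $K\cap B$ is ascending, since an arc from $B_j$ to $B_i$ with $i<j$ forms a directed triangle with every vertex of $S_i$. Hence $|K|\leq|S|+\beta$.
\end{proof}

We call $S$ the \textbf{frame} of the ordered list. From now on, an ordered list stands for the list $S\cup B$, and an ascending set $K$ stands for the set $S\cup K$.

\begin{claim}\label{cl:hole}
There is a system $(T,h,\cH)$ with $m$ colors such that $h\geq 1$, $\capa(\cH)=|h|-1$, and $h-\one_v$ has a cover for every $v\in V(T)$.
\end{claim}

\begin{proof}
Take the ordered lists $(L_t,L_{t+1})$ for $1\leq t<m$ and $(L_m[1,N-1],L_1[2,N])$. By~\eqref{eq:cycle}, the last one has rank $N-1$ and the others have rank $N$. Let $h$ be the sum of $\one_{V(T)}$ and the indicator functions of the $m$ frames. Then $\capa(\cH)=|h|-1$ by Claim~\ref{cl:order}. For $v=L_u(i)$, the ascending sets
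\[
\begin{array}{ll}
L_t[1,i]\cup L_{t+1}[i+1,N] & \text{for } 1\leq t<u,\\[2pt]
L_t[1,i-1]\cup L_{t+1}[i,N] & \text{for } u\leq t<m,\\[2pt]
L_m[1,i-1]\cup L_1[i+1,N] &
\end{array}
\]
partition $V(T)\sm\{v\}$. With their frames, they form the required cover.
\end{proof}

A \textbf{gadget} for a set $F$ of arcs is a system $(T,f,\cG)$ that has a cover of size $\capa(\cG)$ and, for every $a\in F$, an $a$-cover of size $\capa(\cG)+1$. Its \textbf{excess} is $\capa(\cG)-|f|$.

\begin{claim}\label{cl:inside}
For every strand $B$, the set of arcs inside $B$ has a gadget with one color and excess $1$.
\end{claim}

\begin{proof}
By reversing the numbering if necessary, we may assume that $B$ is rising. Choose a falling strand $C$ with $\Sigma(C,B)=(-\infty,0]$, and put $C'=C[1,N-1]$. We take the list $B\cup C'$ and $f=\one_{C'}$. In the ordering
\[
B(N),\ C(N-1),\ B(N-1),\ \ldots,\ B(2),\ C(1),\ B(1),
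\]
the backward arcs are exactly the arcs inside $B$. If an acyclic set contains $B(i)$ and $B(j)$, then it contains no $C(l)$ with $i\leq l<j$. Taking $i$ minimal and $j$ maximal, we see that an acyclic subset of $B\cup C'$ meeting $B$ has at most $(j-i+1)+(N-1)-(j-i)=N$ vertices. As $C'\cup\{B(1)\}$ is acyclic, we get $\alpha(B\cup C')=N$ and a cover of size $N$. For an arc $uv$ inside $B$, the set $C'\cup\{u,v\}$ is a $uv$-cover of size $N+1$.
\end{proof}

\begin{claim}\label{cl:between}
Let $B$ and $C$ be distinct strands, let $d\in\{-1,0,1,2\}$, and let $J=[d,\infty)$ or $J=(-\infty,-d]$. Suppose that $C(j)\to B(i)$ whenever $j-i\in J$. Then the set of these arcs has a gadget with three colors and excess $3$.
\end{claim}

\begin{proof}
By reversing the numbering if necessary, we may assume that $J=[d,\infty)$. Let $\varepsilon=1$ if $d=-1$, and $\varepsilon=0$ otherwise. By Claim~\ref{cl:ext}, there are three further strands $P,Q,R$ with
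\[
\Sigma(P,Q)=\Sigma(P,R)=\Sigma(Q,R)=[1,\infty),
\]
and with $\Sigma(X,B)=[\varepsilon,\infty)$ and $\Sigma(X,C)=[d+\varepsilon,\infty)$ for each $X\in\{P,Q,R\}$. Define \textbf{positions} by
\[
\pos B(l)=l,\qquad \pos C(l)=l-d,\qquad \pos X(l)=l+\varepsilon-\tfrac12\quad(X\in\{P,Q,R\}).
\]
Let $B',C',P',Q',R'$ consist of those vertices of the respective strands whose positions lie between $1$ and $N-d$, inclusive. This range contains $\ell=N-d-1$ half-integers, and each of $P',Q',R'$ has exactly one vertex at each of them. The arcs we have to deal with are the arcs $vu$ with $u\in B'$, $v\in C'$ and $\pos u\leq\pos v$. We use the ordered lists
\[
(P',B',Q',C',R'),\qquad (Q',P'),\qquad (R',Q').
\]
If $x$ lies in an earlier term of the first list than $y$, and these terms are not $B'$ and $C'$, then our choice of patterns says that
\begin{equation}\label{eq:pos}
x\to y\quad\text{if and only if}\quad \pos x<\pos y.
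\end{equation}
So a set is ascending for the second list if and only if none of its vertices in $Q'$ has a larger position than one of its vertices in $P'$. Hence this list has rank $\ell+1$. The same holds for the third list.

Let $K$ be ascending for the first list. If $u\in K\cap B'$ and $v\in K\cap C'$, then $\pos v<\pos u$. Together with~\eqref{eq:pos}, this shows that the vertices of $K$ have distinct positions. If $K$ avoids $B'\cup C'$, then $|K|\leq\ell$. Otherwise, let $i$ and $j$ be the smallest and the largest position in $K\cap(B'\cup C')$. By~\eqref{eq:pos}, no vertex of $K\cap(P'\cup R')$ has its position between $i$ and $j$. Neither has a vertex of $K\cap Q'$, for then the vertex at $i$ would be in $B'$ and the vertex at $j$ in $C'$, which we have just excluded. Thus, $|K|\leq(j-i+1)+\ell-(j-i)=\ell+1$.

Let $f$ be the sum of $\one_{P'\cup Q'\cup R'}$ and the indicator functions of the three frames. Consider $u\in B'$ and $v\in C'$ with positions $i\leq j$. Using subscripts to restrict positions, put
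\[
K_1=P'_{<i}\cup\{u\}\cup Q'_{(i,j)}\cup\{v\}\cup R'_{>j},\qquad
K_2=Q'_{<i}\cup P'_{>i},\qquad
K_3=R'_{<j}\cup Q'_{>j}.
\]
The union of these sets contains $P'\cup Q'\cup R'$. The set $K_1$ has $\ell+2$ vertices and is ascending for the first list in $T-vu$. In particular, $K_1\sm\{v\}$ is ascending in $T$, and the first list has rank exactly $\ell+1$. The set $K_2$ has $\ell$ vertices and is ascending for the second list. It remains so if we add the vertex of $Q'$ at $i+\frac12$ or the vertex of $P'$ at $i-\frac12$, at least one of which exists. We enlarge $K_2$ by one such vertex, and $K_3$ in the same way. After adding the frames, we have a $vu$-cover of $f$ of size $|f|+4$. Deleting $v$ from $K_1$ gives a cover of size $|f|+3$, and by Claim~\ref{cl:order} this number equals $\capa(\cG)$.
\end{proof}

For distinct strands $B$ and $C$, we have $C(j)\to B(i)$ if and only if $j-i$ lies in the pattern $\ZZ\sm\Sigma(B,C)$. Every pattern is a union of at most two sets $J$ as in Claim~\ref{cl:between}. Hence, Claims~\ref{cl:inside} and~\ref{cl:between} provide gadgets $(T,f_1,\cG_1),\ldots,(T,f_g,\cG_g)$ whose arc sets together contain all arcs of $T$. Let $e\geq 3$ be the sum of their excesses. Define
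\[
w=f_1+\dots+f_g+(e+1)h,
\]
and let $\cU$ be the concatenation of $\cG_1,\ldots,\cG_g$ and $e+1$ copies of $\cH$. The numbers $g$ and $e$, as well as the number $q$ of colors of $\cU$, are independent of $N$. Note that $w\geq 4$.

\begin{claim}\label{cl:critical}
The system $(T,w,\cU)$ is critical.
\end{claim}

\begin{proof}
There is no cover, because
\[
\capa(\cU)=|f_1|+\dots+|f_g|+e+(e+1)(|h|-1)=|w|-1.
\]
Let $a\in A(T)$. Take an $a$-cover of size $\capa(\cG_i)+1$ in one gadget that is responsible for $a$, and a cover of size $\capa(\cG_j)$ in every other gadget. The indicator functions of all these sets add up to
\[
f_1+\dots+f_g+\one_{v_1}+\dots+\one_{v_{e+1}}
\]
for some vertices $v_1,\ldots,v_{e+1}$, not necessarily distinct. In the $l$th copy of $\cH$, take a cover of $h-\one_{v_l}$. Altogether, this is an $a$-cover of $w$.
\end{proof}

Let $k_0=3q+2$, and let $(T^*,w^*,\cU^*)$ be the system given by Theorem~\ref{thm:lists}. By Theorem~\ref{thm:subst}, substituting $H_{w^*(v)}$ for each vertex $v$ yields a $k_0$-critical tournament of order
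\[
n(N)=\sum_{v\in V(T^*)}\bigl(2^{w^*(v)}-1\bigr)\geq mN.
\]
As $N\geq 4$ is arbitrary, there are infinitely many $k_0$-critical tournaments.

It remains to obtain all large orders. For any of the $mN$ vertices $v$ of $T$, we may substitute $H'_{w(v)}$ instead of $H_{w(v)}$. This gives the orders $n(N)-2j$ for $0\leq j\leq mN$. The function $w$ is a sum of indicator functions of a fixed collection of strands, each with a bounded number of vertices removed. Moreover, all weights of $T^*$ are less than $k_0$, and $|T^*|=mN+5q+2$. Therefore, $n(N)=\gamma N+O(1)$ for a constant $\gamma>0$. Since $n(N)\equiv|T^*|\pmod 2$ and $m$ is odd, the parity of $n(N)$ alternates with $N$. Given a large $n$, choose the least $N\geq 4$ such that $n(N)-n$ is even and non-negative. Then $n(N)-n=O(1)$, so $n=n(N)-2j$ with $0\leq j\leq mN$. This proves the theorem for $k=k_0$. The general case follows by induction, because $\Delta(H_1,H_k,D)$ is a $(k+1)$-critical tournament of order $|D|+2^k$ whenever $D$ is a $k$-critical tournament.
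\end{proof}

\section{Open Questions}

Because of the random choice in Claim~\ref{cl:ext}, our constant $k_0$ is very large, and we have not tried to optimize it. For $4\leq k<k_0$, our results do not decide whether the number of $k$-critical tournaments is finite. By Corollary~\ref{cor:triangle} and the theorem of Havet, H\"orsch and Picasarri-Arrieta, there is a single threshold at which this number becomes infinite, and the threshold is at least $4$.

\begin{question}
Are there infinitely many $4$-critical tournaments?
\end{question}

For $k=3$, non-adjacent pairs cannot be avoided in large critical oriented graphs. In the proof of Theorem~\ref{thm:dense}, the exponent $3/2$ results from balancing the pairs inside the paths against the pairs that contain an auxiliary vertex. We do not know whether a more economical construction exists.

\begin{question}
Is there a constant $c>0$ such that every $3$-critical oriented graph of sufficiently large order $n$ has at least $cn^{3/2}$ pairs of non-adjacent vertices?
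\end{question}

\end{document}
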